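\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\U}{\mathrm U}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\bb}{\mathrm{bb}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cusp}{\mathrm{cusp}}

\begin{document}
\title[Picard Groups and Cuspidal Cohomology for Ball Quotients]{Picard Groups and Cuspidal Cohomology for Baily--Borel Compactifications of Ball Quotients}
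\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a noncompact quotient of the complex $n$-ball by a congruence subgroup. We prove that the Picard group of its Baily--Borel compactification has rank one if $n\ge6$. Over every imaginary quadratic field, we construct a five-dimensional example of larger rank. In dimensions at least six this answers a question of Yao, for all divisors and with no hypothesis on the lattice or the level.

The result follows from a vanishing theorem: $X$ has no cuspidal cohomology in degree $k$ if $n\ge2k+2$. In this range, every cohomology class which is trivial near the cusps is divisible by the Hodge class. We show that the range is optimal for every $k\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Line bundles on Baily--Borel compactifications}

The Baily--Borel compactification $X^{\bb}$ of a locally symmetric variety $X$ is a normal projective variety with an ample automorphic $\Q$-line bundle $\mathcal L$ \cite{BB66}. If $X$ is a quotient of a ball or of a domain of type IV, then it contains many Heegner divisors, and the class group of $X^{\bb}$ is usually large. However, $X^{\bb}$ is singular along its boundary, and a divisor has to satisfy a condition at every cusp in order to be $\Q$-Cartier. It is natural to ask whether these local conditions leave any class other than $\mathcal L$.

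For orthogonal groups, Bruinier--Freitag \cite{BF01} expressed the local conditions on Heegner divisors in terms of theta series. Huang--Li--M\"uller--Ye \cite{HLMY} used this description to prove that the Baily--Borel compactification of the moduli space of quasi-polarized K3 surfaces has Picard group $\Z$. They also treated a large class of lattices of signature $(2,n)$ with $n>8$; see also \cite{LY26}. For unitary groups, the local theory is due to Hofmann \cite{Hof19}. Following a suggestion of Z.~Li, Yao \cite{Yao26} studied the injectivity of the unitary Kudla--Millson lift as a first step towards the Picard number, and raised the following question.

\begin{ques}[\cite{Yao26}]\label{ques:main}
Let $X$ be the ball quotient attached to a Hermitian lattice of signature $(n,1)$ over an imaginary quadratic field. Consider the classes in $\Pic(X^{\bb})_\Q$ whose restrictions to $X$ are combinations of Heegner divisors. Under suitable hypotheses on the lattice, do they form a one-dimensional space?
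\end{ques}

The full Picard group presents a further difficulty. Bergeron--Millson--M\oe glin \cite{BMM16} observed that, for compact ball quotients, the special divisors need not span the N\'eron--Severi group. Thus one cannot expect to determine $\Pic(X^{\bb})$ from relations among Heegner divisors alone.

\subsection{A cohomological approach via theta lifts}

We work with cohomology classes instead of divisors. The Chern class of a line bundle on $X^{\bb}$ vanishes near the cusps, and we check that its primitive part is therefore represented by a cusp form. It then suffices to show that there are no such cusp forms in low degree.

The argument has three steps. First, the purity of Frobenius eigenvalues forces a cuspidal representation $\pi$ of $\U(n,1)$ with cohomology in a low degree $k$ to be far from tempered. Hence a twist of its standard $L$-function has a pole far to the right. Second, this pole shows that $\pi$ is a theta lift of a representation $\sigma$ of a unitary group in $k$ variables, and the Hodge type determines $\sigma_\infty$. Third, if $n\ge2k+2$, then $\sigma$ already has a nonzero lift to the definite group $\U(n-1)$ attached to a cusp. Only the first nonzero lift in a Witt tower can pair with a cusp form, so we reach a contradiction.

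Several of these ideas come from earlier work. The passage from cohomology in low degree to theta lifts, through poles of $L$-functions, is the strategy of \cite{BMM16} for compact quotients. There the pole comes from the endoscopic classification. We obtain it instead from the congruence relation and cohomological base change, using the well-known link between Frobenius weights and Satake parameters. In degree one, a description by theta lifts is also given by Liu \cite{Liu21}. The nonvanishing argument in the third step follows J.-S.~Li \cite{Li92a}. His theorem on the nonexistence of singular cusp forms \cite{Li92b} excludes small cuspidal representations on groups of large rational rank, whereas our groups have rational rank one.

\subsection{Main results}

Let $E$ be an imaginary quadratic field, and let $V$ be a Hermitian space over $E$ of signature $(n,1)$ with $n\ge2$. By a \emph{congruence ball quotient over $E$} we mean $X=\Gamma\backslash\B^n$, where $\Gamma\subset\U(V)(\Q)$ is a congruence subgroup. Such a quotient is noncompact. Our first result concerns its Picard group.

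\begin{thm}[Theorems \ref{thm:picard} and \ref{thm:picard-sharp}]\label{thm:main-picard}
Let $X$ be a congruence ball quotient of dimension $n\ge6$. Then $\Pic(X^{\bb})$ is finitely generated, and
\[
 \Pic(X^{\bb})_\Q=\Q[\mathcal L].
\]
For every $E$, there is a five-dimensional congruence ball quotient $X$ over $E$ with $\dim\Pic(X^{\bb})_\Q\ge2$.
\end{thm}

In particular, Question \ref{ques:main} has an affirmative answer for every lattice with $n\ge6$. The theorem applies, for example, to the ball quotients for curves of genus three \cite{Kon00} and for cubic threefolds \cite{ACT11}, with arbitrary congruence level structure.

The first assertion of Theorem \ref{thm:main-picard} follows from the cases $k=1,2$ of the next result. Put $\lambda=c_1(\mathcal L)$, and let $\partial X$ be the disjoint union of the links of the cusps.

\begin{thm}[Theorems \ref{thm:vanishing} and \ref{thm:cohomology-sharp}]\label{thm:main-cohomology}
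Let $k\ge1$, and let $X$ be a congruence ball quotient of dimension $n\ge2k+2$. Then $H^k_{\cusp}(X)=0$, and the sequence
\begin{equation}\label{eq:main-sequence}
 0\longrightarrow H^{k-2}(X,\Q)\xrightarrow{\ \lambda\ }H^k(X,\Q)\longrightarrow H^k(\partial X,\Q)
\end{equation}
is exact. Conversely, if $\max\{2,k\}\le n\le2k+1$, then over every $E$ there is a congruence ball quotient of dimension $n$ for which \eqref{eq:main-sequence} is not exact.
\end{thm}

Thus, below roughly half the complex dimension, the primitive cohomology of $X$ is detected at the cusps. We record some geometric consequences.

\begin{cor}[Corollaries \ref{cor:local-global} and \ref{cor:albanese}]
Let $X=\Gamma\backslash\B^n$ be a congruence ball quotient over $E$.
\begin{enumerate}
\item If $n\ge6$, then a Weil divisor on $X^{\bb}$ is $\Q$-Cartier at every cusp if and only if a positive multiple of it is the divisor of a meromorphic automorphic form.
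\item If $n\ge6$, then every nonzero effective divisor on $X^{\bb}$ which avoids the cusps is ample. Moreover, every nonconstant morphism from $X^{\bb}$ to a projective variety is finite.
\item If $n\ge4$ and $\Gamma$ is neat, then the Albanese variety of the toroidal compactification of $X$ is isogenous to a power of $\C/\mathcal O_E$.
\end{enumerate}
\end{cor}

Our proofs use Hecke operators, and we make no claim about noncongruence lattices.

\subsection*{Organization of the paper}

Section \ref{sec:preliminaries} states the results on harmonic forms, base change and the theta correspondence that we use. Section \ref{sec:cusps} computes the constant term of a primitive harmonic form. Section \ref{sec:theta} determines the relevant theta lifts at the real place and proves a nonvanishing result. Section \ref{sec:vanishing} proves Theorem \ref{thm:main-cohomology}, and Section \ref{sec:picard} proves Theorem \ref{thm:main-picard}.

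\section*{Notation and conventions}

\begin{enumerate}
\item We put $m=n+1$ and $G=\U(V)$. Since $V$ is indefinite of dimension at least three, it is isotropic. We write $V=V_0\oplus\mathbb H$, where $\mathbb H$ is a hyperbolic plane and $V_0$ is positive definite of dimension $n-1$.
\item For a compact open subgroup $K\subset G(\A_f)$, we put $S_K=G(\Q)\backslash\B^n\times G(\A_f)/K$. Its connected components are congruence ball quotients.
\item Cohomology has complex coefficients unless we indicate otherwise. We write $H^k_!$ for the image of $H^k_c\to H^k$. Equivalently, $H^k_!(X)$ is the kernel of $H^k(X)\to H^k(\partial X)$.
\item Cuspidal automorphic representations are irreducible and unitary. On an anisotropic group, every automorphic form is cuspidal.
\item If $\Gamma$ is neat, then $X^{\tor}$ denotes the toroidal compactification. It is smooth and projective, and $X^{\tor}\to X^{\bb}$ contracts one abelian variety of dimension $n-1$ to each cusp.
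\end{enumerate}

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Harmonic forms}\label{subsec:harmonic}

Suppose that $\Gamma$ is neat. By \cite{Zuc82}, the space of square-integrable harmonic $k$-forms on $X$ maps isomorphically to $H^k(X)$ for $k<n$, and injectively for $k=n$. Let $P^k(X)$ be the subspace of primitive forms, and let $P^k_{\cusp}(X)$ be the subspace of primitive cusp forms. The Lefschetz decomposition of harmonic forms gives
\begin{equation}\label{eq:lefschetz}
 H^k(X)=P^k(X)\oplus\lambda H^{k-2}(X),\qquad
 H^k_{\cusp}(X)=\bigoplus_{i\ge0}\lambda^iP^{k-2i}_{\cusp}(X)\qquad(k<n),
\end{equation}
and multiplication by $\lambda$ is injective on $H^{k-2}(X)$. Cuspidal classes lie in $H^k_!(X)$.

We write representations of $\U(n)\times\U(1)$ by their highest weights. For $a+b=k\le n$, the primitive forms of type $(a,b)$ correspond to
\[
 F_{a,b}=(1^a,0^{n-k},(-1)^b;\ b-a).
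\]
There is a unique irreducible unitary representation $A(a,b)$ of $\U(n,1)$ which contains $F_{a,b}$ and has the infinitesimal character of the trivial representation. Each $\U(n)\times\U(1)$-type of $A(a,b)$ has the form
\begin{equation}\label{eq:K-types}
 \Bigl(1+x_1,\dots,1+x_a,\ 0^{n-k},\ -1-y_1,\dots,-1-y_b;\ \ b-a-\sum x_i+\sum y_j\Bigr)
\end{equation}
with integers $x_i,y_j\ge0$; see \cite{VZ84}. The space of primitive harmonic cusp forms of type $(a,b)$ on $S_K$ is isomorphic to $\bigoplus\pi_f^K$. Here $\pi$ runs, with multiplicities, over the cuspidal representations of $G(\A)$ with $\pi_\infty\cong A(a,b)$; see \cite{BW00}.

\subsection{Base change and the congruence relation}

Let $\widetilde G=\GU(V)$ be the similitude group. If $p$ splits in $E$, then $\widetilde G(\Q_p)\cong\Q_p^\times\times\GL_m(\Q_p)$. We normalize Satake parameters so that tempered ones have absolute value one.

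\begin{thm}[Congruence relation \cite{Wed00}]\label{thm:congruence}
Let $\mathrm{Sh}$ be a Shimura variety for $\widetilde G$ of neat level. For almost all split primes $p$, the geometric Frobenius at a prime above $p$ acts on $H^k_c(\mathrm{Sh}_{\overline E},\overline\Q_\ell)$ as a root of the Hecke polynomial at $p$.
\end{thm}

We only need the following property of the Hecke polynomial. Evaluate its coefficients at an unramified unitary representation whose $\GL_m$-component has Satake parameters $t_1,\dots,t_m$. Then its roots have absolute values $p^{n/2}|t_1|,\dots,p^{n/2}|t_m|$.

For a cuspidal representation $\mu$ of $\GL_r(\A_E)$ and $d\ge1$, we put
\[
 \mu[d]=\mu|\cdot|^{(d-1)/2}\boxplus\mu|\cdot|^{(d-3)/2}\boxplus\cdots\boxplus\mu|\cdot|^{(1-d)/2}.
\]

\begin{thm}[{\cite[Theorem A.1]{Shi14} and \cite{MW89}}]\label{thm:base-change}
Let $\widetilde\pi$ be a cohomological cuspidal representation of $\widetilde G(\A)$. Then there is a representation $\Pi=\mu_1[d_1]\boxplus\cdots\boxplus\mu_r[d_r]$ of $\GL_m(\A_E)$, with each $\mu_i$ cuspidal and conjugate self-dual, which is the base change of $\widetilde\pi|_G$ at almost all primes.
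\end{thm}

We also use two results of Jacquet--Shalika \cite{JS81} on a cuspidal representation $\mu$ of $\GL_r(\A_E)$. Its Satake parameters at a prime of norm $q$ satisfy $q^{-1/2}<|t|<q^{1/2}$. Its partial $L$-function is holomorphic and nonzero for $\operatorname{Re}s>1$.

\subsection{The global theta correspondence}

Fix a nontrivial character of $\A/\Q$. Let $U$ be a Hermitian space and $W$ a skew-Hermitian space over $E$, and put $H=\U(W)$. The Weil representation $\omega_{U,W}$ of $\U(U)(\A)\times H(\A)$ depends on two Hecke characters $\chi_U$ and $\chi_W$ of $E$ \cite{Kud94}. Their restrictions to $\A^\times$ are $\epsilon_{E/\Q}^{\dim U}$ and $\epsilon_{E/\Q}^{\dim W}$, where $\epsilon_{E/\Q}$ is the quadratic character of $E$. The character $\chi_U$ defines the splitting over $H$, and $\chi_W$ defines the splitting over $\U(U)$. We keep both characters fixed along a Witt tower. In particular, $\chi_V=\chi_{V_0}$.

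For a cuspidal representation $\sigma$ of $H(\A)$, let $\theta_U(\sigma)$ be the span of the functions
\[
 \theta_\phi(f)(g)=\int_{H(\Q)\backslash H(\A)}\theta_\phi(g,h)\overline{f(h)}\,dh,\qquad\phi\in\omega_{U,W},\ f\in\sigma.
\]
We define $\theta_W(\pi)$ in the same way for a cuspidal representation $\pi$ of $\U(U)(\A)$. Thus $\theta_U(\sigma)$ pairs nontrivially with $\pi$ if and only if $\theta_W(\pi)$ pairs nontrivially with $\sigma$. In that case $\pi_v\otimes\sigma_v$ is a quotient of the local Weil representation at every place $v$, and we say that $\pi_v$ and $\sigma_v$ \emph{correspond}.

The first result goes back to Kudla--Rallis \cite{KR94}, and to Ichino \cite{Ich04} for unitary groups.

\begin{thm}[{\cite[Theorems 9.1 and 10.1]{Yam14}; see also \cite{BMM16,Wu22}}]\label{thm:pole}
Let $\pi$ be a cuspidal representation of $G(\A)$, and let $\eta$ be a conjugate self-dual Hecke character of $E$. Suppose that a partial standard $L$-function $L^S(s,\pi\times\eta^{-1})$ has a pole at $s=(d+1)/2$, where $d$ is an integer with $2\le d\le m$. Then $\theta_W(\pi)\ne0$ for some $W$ with $\dim W\le m-d$ and $\chi_W=\eta^{\pm1}$.
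\end{thm}

The sign in the exponent depends on conventions and plays no role below. The next theorem is the unitary version of results of Rallis and M\oe glin \cite{Moe97}.

\begin{thm}[{\cite{Wu13}; see also \cite[Section 2]{Wu22}}]\label{thm:tower}
The first nonzero theta lift of a cuspidal representation along a Witt tower consists of cusp forms. Every later lift is orthogonal to all cusp forms.
\end{thm}

\begin{thm}[{Rallis inner product formula \cite{Li92a}; see also \cite{GQT14}}]\label{thm:rallis}
Suppose that $\dim U>2\dim W$. Then $\theta_\phi(f)$ is square-integrable, and
\[
 \|\theta_\phi(f)\|^2=C\int_{H(\A)}\langle\omega_{U,W}(h)\phi,\phi\rangle\,\overline{\langle\sigma(h)f,f\rangle}\,dh
\]
for a constant $C>0$. The integral converges absolutely.
\end{thm}

\subsection{The local theta correspondence}\label{subsec:local}

Let $p$ be a prime which does not split in $E$. There are two Witt towers of even-dimensional Hermitian spaces over $E_p$, namely the split tower and the nonsplit tower. For an irreducible smooth representation of $H(\Q_p)$, the dimensions of its first occurrences in these towers add up to $2\dim W+2$. This is the conservation relation \cite{SZ15}. If the representation is supercuspidal, then so is its lift at a first occurrence \cite[Chapter 3]{MVW87}.

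At the real place, let $U$ and $W$ have signatures $(p,q)$ and $(r,s)$. The Fock space is a representation of a double cover of $\U(p,q)\times\U(r,s)$, and the Weil representation is a twist of it. If $\chi_{W,\infty}(z)=(z/|z|)^e$, then the twist on $\U(p,q)$ is $\det^{\pm e/2}$. The twist on $\U(r,s)$ is determined by $\chi_{U,\infty}$ in the same way. Let $K_\infty$ and $K'_\infty$ be the covers of $\U(p)\times\U(q)$ and $\U(r)\times\U(s)$. With a suitable convention for the signature of $W$, the following facts hold \cite{KV78,How89}; see \cite[Section 1.4]{Pau98}.

\begin{enumerate}
\item[(F1)] Every $K_\infty$-type in the Fock space has the form
\begin{equation}\label{eq:fock-type}
 (\alpha,0,\dots,0,\beta;\ \gamma,0,\dots,0,\delta)+\Bigl(\frac{r-s}2;\frac{s-r}2\Bigr).
\end{equation}
Here $\alpha,\gamma$ are strings of positive integers and $\beta,\delta$ are strings of negative integers. The length of $\alpha$ is at most $r$, and the length of $\beta$ is at most $s$. The least polynomial degree in which this type occurs is the sum of the absolute values of the entries of $\alpha,\beta,\gamma,\delta$. We call this number its \emph{degree}. The same holds for $K'_\infty$-types, with the two signatures interchanged.
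\item[(F2)] Suppose that $\pi$ and $\sigma$ correspond and that \eqref{eq:fock-type} has minimal degree in $\pi$. Then
\begin{equation}\label{eq:fock-partner}
 (\alpha,0,\dots,0,\delta;\ \gamma,0,\dots,0,\beta)+\Bigl(\frac{p-q}2;\frac{q-p}2\Bigr)
\end{equation}
is a $K'_\infty$-type of minimal degree in $\sigma$.
\item[(F3)] Suppose that $q=0$. Then every $K_\infty$-type allowed by (F1) occurs. Its partner is an irreducible unitary direct summand of the Fock space, and is the lowest weight module with lowest $K'_\infty$-type \eqref{eq:fock-partner}.
\end{enumerate}

Here ``lowest'' means annihilated by the subalgebra $\mathfrak p^-$ whose roots subtract $1$ from one of the first $r$ coordinates and add $1$ to one of the last $s$ coordinates.

Finally, suppose that $\pi$ and $\sigma$ correspond and that $l=\dim U-\dim W\ge0$. Then the infinitesimal character of $\pi$ is obtained from that of $\sigma$ by adjoining the string $\frac{l-1}2,\frac{l-3}2,\dots,\frac{1-l}2$; see \cite{Prz96}.

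\section{Harmonic forms at the cusps}\label{sec:cusps}

In this section $\Gamma$ is neat. We show that a primitive class which vanishes near the cusps is cuspidal. Statements of this kind are familiar in Eisenstein cohomology \cite{RS11}. For the ball there is a short direct proof.

Fix a cusp, and realize $\B^n$ as the Siegel domain
\[
 \{(z,w)\in\C^{n-1}\times\C:\ u:=\operatorname{Im}w-|z|^2>0\}.
\]
The unipotent radical $N$ of the stabilizer of the cusp acts simply transitively on each level set of $u$. The link of the cusp is the quotient of a level set by $\Gamma\cap N$. Put
\[
 \xi=\partial u,\qquad\kappa_0=i\sum_jdz_j\wedge d\bar z_j.
\]
The forms $dz_j,\xi$ and their conjugates give an $N$-invariant coframe. They satisfy $du=\xi+\bar\xi$ and $i\,d\xi=-i\,d\bar\xi=\kappa_0$. The invariant K\"ahler form is
\[
 \kappa=-i\partial\bar\partial\log u=\frac{\kappa_0}u+\frac{i\,\xi\wedge\bar\xi}{u^2}.
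\]
The \emph{constant term} $\varphi_N$ of a form $\varphi$ on $X$ is the average of the translates of its lift to $\B^n$ over $(\Gamma\cap N)\backslash N$.

\begin{lem}\label{lem:constant-term}
Let $k<n$ and $\varphi\in P^k(X)$. Then $\varphi_N$ is a form in $dz_j,d\bar z_j$ with constant coefficients, and it is primitive with respect to $\kappa_0$.
\end{lem}

\begin{proof}
We may assume that $\varphi$ has type $(a,b)$. Since $N$ acts by holomorphic isometries, $\varphi_N$ is closed, primitive, of type $(a,b)$, and square-integrable near the cusp. Write
\[
 \varphi_N=A+\xi\wedge B+\bar\xi\wedge C+i\,\xi\wedge\bar\xi\wedge D,
\]
where $A,B,C,D$ are forms in $dz_j,d\bar z_j$ whose coefficients depend only on $u$.

The terms of $d\varphi_N=0$ which involve neither $\xi$ nor $\bar\xi$ give $\kappa_0\wedge(B-C)=0$. Since $k-1\le n-2$, this implies $B=C$. These two forms have different types, so both vanish. With a prime denoting $d/du$, the equation $d\varphi_N=0$ now reads
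\begin{equation}\label{eq:closed}
 A'+\kappa_0\wedge D=0.
\end{equation}

Let $\Lambda_0$ be contraction with $\kappa_0$. The primitivity of $\varphi_N$ with respect to $\kappa$ means that
\[
 \Lambda_0D=0,\qquad\Lambda_0A+uD=0.
\]
Hence $\Lambda_0^2A=0$, and we can write $A=A_0+\kappa_0\wedge A_1$ with $A_0$ and $A_1$ primitive for $\kappa_0$. Then $\Lambda_0A=(n+1-k)A_1$, and \eqref{eq:closed} becomes
\[
 A_0'=0,\qquad A_1'=\frac{n+1-k}uA_1.
\]
Thus $A_0$ is constant, and $A_1$ is $u^{n+1-k}$ times a constant form.

If $A_1\ne0$, then the square of the pointwise norm of $\varphi_N$ is at least a positive multiple of $u^{k}u^{2(n+1-k)}$. The volume form contributes $u^{-n-1}du$, and $\int^\infty u^{n+1-k}du$ diverges. Therefore $A_1=0$ and $D=0$, so $\varphi_N=A_0$.
\end{proof}

\begin{prop}\label{prop:interior}
For $k<n$, one has $H^k_!(X)=P^k_{\cusp}(X)\oplus\lambda H^{k-2}(X)$.
\end{prop}

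\begin{proof}
The class $\lambda$ is represented by a multiple of $\kappa$, which is exact near the cusps. Hence the right-hand side is contained in $H^k_!(X)$. By \eqref{eq:lefschetz}, it remains to show that a form $\varphi\in P^k(X)$ which is exact on every link is cuspidal.

Averaging an antiderivative of $\varphi$, we see that the restriction of $\varphi_N$ to the link is the differential of an $N$-invariant form. The invariant forms on the link are generated by $dz_j$, $d\bar z_j$ and $\xi$, so such a differential is divisible by $\kappa_0$. Lemma \ref{lem:constant-term} then gives $\varphi_N=0$. This holds at every cusp, so $\varphi$ is a cusp form.
\end{proof}

\section{Theta lifts of lowest weight modules}\label{sec:theta}

Throughout this section, we assume that $k=a+b\ge1$ and $n\ge2k+1$.

\subsection{The real place}

Let $D(a,b)$ be the irreducible lowest weight module for the cover of $\U(a,b)$ whose lowest $K'_\infty$-type is the character
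\[
 \tau=\Bigl(\frac m2;-\frac m2\Bigr)=(1^a;(-1)^b)+\Bigl(\frac{n-1}2;\frac{1-n}2\Bigr).
\]
The correspondence between $D(a,b)$ and $A(a,b)$ is a special case of \cite{Li90}. We need the following more precise statement. Its second part depends on the fact that the signatures $(n,1)$ and $(n-1,0)$ give the same shift in \eqref{eq:fock-partner}.

\begin{lem}\label{lem:archimedean}
In the Fock model, the following hold.
\begin{enumerate}
\item Suppose that $A(a,b)\otimes\det^c$ corresponds to a representation $\sigma$ of the cover of $\U(r,s)$, where $r+s\le k$. Then $(r,s)=(a,b)$, $c=(a-b)/2$, and $\sigma\cong D(a,b)$.
\item $D(a,b)$ is a unitary direct summand of the Fock space for the pair $(\U(n-1),\U(a,b))$.
\item If a unitary representation $\pi$ of the cover of $\U(n,1)$ corresponds to $D(a,b)$, then $\pi\cong A(a,b)\otimes\det^{(a-b)/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply (F1) to $F_{a,b}\otimes\det^c$. At least $n-k$ of its first $n$ entries are equal to $(r-s)/2$. Only $k<n-k$ of these $n$ entries differ from $c$, so $c=(r-s)/2$. It follows that $\alpha=(1^a)$ and $\beta=((-1)^b)$. Hence $a\le r$ and $b\le s$, which forces $(r,s)=(a,b)$.

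After the twist by $\det^c$, the type \eqref{eq:K-types} has degree
\[
 k+\sum x_i+\sum y_j+\Bigl|\sum x_i-\sum y_j\Bigr|.
\]
Thus $F_{a,b}\otimes\det^c$ has minimal degree $k$. By (F2), $\tau$ is a type of minimal degree in $\sigma$. If $ab=0$, then $\sigma=\tau=D(a,b)$. Otherwise $\mathfrak p^-\otimes\tau$ is irreducible with highest weight
\[
 (1^{a-1},0;\ 0,(-1)^{b-1})+\Bigl(\frac{n-1}2;\frac{1-n}2\Bigr).
\]
This type has degree $k-2$, so it does not occur in $\sigma$. Therefore $\mathfrak p^-$ annihilates $\tau$, and $\sigma\cong D(a,b)$.

(2) By (F3), $D(a,b)$ is the partner of the representation
\begin{equation}\label{eq:compact-partner}
 (1^a,0^{n-1-k},(-1)^b)\otimes{\det}^{(a-b)/2}
\end{equation}
of the cover of $\U(n-1)$.

(3) Every $K'_\infty$-type of $D(a,b)$ occurs in $\operatorname{Sym}(\mathfrak p^+)\otimes\tau$, where $\mathfrak p^+$ is opposite to $\mathfrak p^-$. Hence it has degree at least $k$. By (F2), the representation $\pi'=\pi\otimes\det^{(b-a)/2}$ contains $F_{a,b}$.

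Both $\pi$ and \eqref{eq:compact-partner} correspond to $D(a,b)$. Thus the infinitesimal character of $\pi$ is obtained from that of \eqref{eq:compact-partner} by adjoining $\pm(n-k)/2$. After the twist by $\det^{(b-a)/2}$, the infinitesimal character of \eqref{eq:compact-partner} is
\[
 \Bigl\{\frac n2,\frac n2-1,\dots,-\frac n2\Bigr\}\setminus\Bigl\{\frac n2-a,\ -\frac n2+b\Bigr\},
\]
and the two adjoined entries are the two missing ones. Hence $\pi'$ has the infinitesimal character of the trivial representation, and $\pi'\cong A(a,b)$.
\end{proof}

From now on, we also write $D(a,b)$ for its twist by the character attached to $\chi_{V,\infty}$. This is a representation of $\U(a,b)$ itself.

\subsection{Global nonvanishing}

\begin{prop}\label{prop:nonvanishing}
Let $W$ have signature $(a,b)$, and let $\sigma$ be a cuspidal representation of $H(\A)$ with $\sigma_\infty\cong D(a,b)$. Let $U$ be either $V_0$ or $V$, and suppose that $\dim U\ge2k+1$. Then $\theta_U(\sigma)\ne0$.
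\end{prop}

\begin{proof}
Take factorizable vectors $\phi$ and $f$ which are spherical unit vectors at almost all primes. The integral in Theorem \ref{thm:rallis} is the product of the local integrals
\[
 I_v=\int_{H(\Q_v)}\langle\omega_{U,W}(h)\phi_v,\phi_v\rangle\,\overline{\langle\sigma_v(h)f_v,f_v\rangle}\,dh.
\]
For almost all $p$, the integrand equals $1$ on a maximal compact subgroup of volume one. Absolute convergence therefore gives $\sum_p|I_p-1|<\infty$. Hence $\prod_{p\notin S}I_p\ne0$ for some finite set $S$ of places containing $\infty$. It remains to choose $\phi_v$ with $I_v\ne0$ for each $v\in S$.

Let $p\in S$ be finite. An anisotropic Hermitian space over a $p$-adic field has dimension at most two. Since $\dim U\ge2k+1$, we can write $U_p=\mathbb H^k\oplus U'$. The same decomposition exists if $p$ splits in $E$. As a representation of $H(\Q_p)$, the Weil representation is then $\mathcal S(W_p^k)\otimes\omega_{U',W}$, where $H(\Q_p)$ acts on the first factor through its linear action on $W_p^k$.

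Fix a nonzero vector $\phi'\in\omega_{U',W}$ and a basis $x\in W_p^k$ of $W_p$. Choose a compact open subgroup $J'\subset\GL(W_p)$ such that $J=J'\cap H(\Q_p)$ fixes $\phi'$ and $f_p$. Put $\phi_p=\mathbf 1_{J'x}\otimes\phi'$. The matrix coefficient of $\phi_p$ is a positive multiple of $\mathbf 1_J$, so $I_p>0$.

At the real place, suppose first that $U=V_0$. By Lemma \ref{lem:archimedean} (2), there is an isometric embedding of $\sigma_\infty$ into the Weil representation. Let $\phi_\infty$ be the image of $f_\infty$. Then the integrand of $I_\infty$ is $|\langle\sigma_\infty(h)f_\infty,f_\infty\rangle|^2$, so $I_\infty>0$.

If $U=V$, then the Weil representation of $H(\R)$ is the tensor product of the one for $V_0$ with the linear action on $\mathcal S(W_\infty)$. We tensor the preceding vector with a Gaussian. The matrix coefficient of a Gaussian is positive, so again $I_\infty>0$.
\end{proof}

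\section{Cuspidal cohomology in low degree}\label{sec:vanishing}

\subsection{Cuspidal classes are theta lifts}

We allow $n=2k+1$ in the next proposition, because this case is needed in Section \ref{sec:picard}.

\begin{prop}\label{prop:structure}
Let $k=a+b\ge1$ and $n\ge2k+1$. Let $\pi$ be a cuspidal representation of $G(\A)$ with $\pi_\infty\cong A(a,b)$. Then the following hold.
\begin{enumerate}
\item At almost all primes, the base change of $\pi$ is $\eta[m-k]\boxplus\Pi'$. Here $\eta$ is a conjugate self-dual Hecke character, and $\Pi'$ is a sum of terms $\mu_i[d_i]$ as in Theorem \ref{thm:base-change}, of total rank $k$.
\item The character $\eta$ has finite order if and only if $a=b$.
\item There are a space $W$ of signature $(a,b)$ and a cuspidal representation $\sigma$ of $\U(W)(\A)$ such that $\sigma_\infty\cong D(a,b)$ and $\theta_V(\sigma)$ is not orthogonal to $\pi$.
\end{enumerate}
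\end{prop}

\begin{proof}
We first pass to the similitude group. Let $\widetilde K\subset\widetilde G(\A_f)$ be a neat compact open subgroup, and put $K=\widetilde K\cap G(\A_f)$. The similitude factors of $\widetilde G(\Q)$ lie in $\Q_{>0}$, and those of $\widetilde K$ lie in $\widehat\Z^\times$. These two groups meet trivially, so $S_K$ is a union of connected components of the Shimura variety of level $\widetilde K$. Harmonic cusp forms on $S_K$ can be extended by zero. Hence, in the limit over all levels, restriction from $\widetilde G$ to $G$ is a $G(\A_f)$-equivariant surjection on harmonic cusp forms.

It follows that $\pi_f$ is a quotient of $\widetilde\pi_f|_{G(\A_f)}$ for some cuspidal representation $\widetilde\pi$ which contributes to $H^k_!(\mathrm{Sh})$. Let $\Pi=\boxplus_i\mu_i[d_i]$ be given by Theorem \ref{thm:base-change}. It is the base change of $\pi$ at almost all primes.

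Let $p$ be a sufficiently large split prime. The eigenspace in $H^k_!(\mathrm{Sh})$ on which the spherical Hecke algebra at $p$ acts as on $\widetilde\pi_p$ is nonzero and stable under Frobenius. The space $H^k_!(\mathrm{Sh})$ is a subquotient of the degree $k$ cohomology of a smooth projective compactification. By \cite{Del74}, its Frobenius eigenvalues have absolute value $p^{k/2}$. Theorem \ref{thm:congruence} therefore gives a Satake parameter $t$ of $\pi_p$ with
\[
 |t|=p^{-(n-k)/2}.
\]
Suppose that $t$ comes from the term $\mu_1[d]$, where $d=d_1$. The Jacquet--Shalika bound gives $(n-k)/2<(d-1)/2+1/2$, that is, $d\ge m-k$. Since $2(m-k)>m$, the representation $\mu_1$ is a Hecke character, which we denote by $\eta$. The other terms satisfy $d_i\le m-d<d$.

We now have
\[
 L^S(s,\pi\times\eta^{-1})=\prod_{j=0}^{d-1}\zeta_E^S\Bigl(s-\frac{d-1}2+j\Bigr)\cdot\prod_{i\ge2}\prod_{j=0}^{d_i-1}L^S\Bigl(s-\frac{d_i-1}2+j,\ \mu_i\otimes\eta^{-1}\Bigr).
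\]
At $s=(d+1)/2$, the first factor has a pole. Every other factor is evaluated at a real number greater than $1$, where it is nonzero. By Theorem \ref{thm:pole}, there is a space $W$ with
\[
 \dim W\le m-d\le k,\qquad\chi_W=\eta^{\pm1},\qquad\theta_W(\pi)\ne0.
\]
We take $W$ to be minimal in its Witt tower. Then $\theta_W(\pi)$ consists of cusp forms by Theorem \ref{thm:tower}. Let $\sigma$ be an irreducible summand of it. Then $\theta_V(\sigma)$ is not orthogonal to $\pi$, and $\pi_\infty$ corresponds to $\sigma_\infty$.

Write $\eta_\infty(z)=(z/|z|)^e$. Lemma \ref{lem:archimedean} (1) applies with $c=\pm e/2$. It shows that $W$ has signature $(a,b)$ and that $\sigma_\infty\cong D(a,b)$, which proves (3). In particular $\dim W=k$, so $d=m-k$. This proves (1). The lemma also gives $|e|=|a-b|$. A Hecke character of $E$ has finite order exactly when its archimedean component is trivial, and (2) follows.
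\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{thm:vanishing}
Let $k\ge1$, and let $X$ be a congruence ball quotient of dimension $n\ge2k+2$. Then $H^k_{\cusp}(X)=0$, and the sequence \eqref{eq:main-sequence} is exact.
\end{thm}

\begin{proof}
We may pass to a neat normal congruence subgroup of finite index and then take invariants. Thus we assume that $X$ is a component of $S_K$ with $K$ neat.

Suppose that $P^k_{\cusp}(X)\ne0$. Then there is a cuspidal representation $\pi$ with $\pi_\infty\cong A(a,b)$ and $a+b=k$. Take $W$ and $\sigma$ as in Proposition \ref{prop:structure} (3). Since $\dim V_0=n-1\ge2k+1$, Proposition \ref{prop:nonvanishing} gives $\theta_{V_0}(\sigma)\ne0$. By Theorem \ref{thm:tower}, $\theta_V(\sigma)$ is orthogonal to all cusp forms. This contradicts the choice of $\sigma$.

Hence $P^k_{\cusp}(X)=0$. The same argument applies in all smaller positive degrees, and $P^0_{\cusp}(X)=0$ because $X$ is noncompact. Both assertions now follow from \eqref{eq:lefschetz} and Proposition \ref{prop:interior}.
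\end{proof}

\begin{cor}\label{cor:albanese}
If $n\ge4$ and $\Gamma$ is neat, then the Albanese variety of $X^{\tor}$ is isogenous to a power of $\C/\mathcal O_E$.
\end{cor}

\begin{proof}
Let $T_1,\dots,T_l$ be the boundary components. A class in $H^1(X^{\tor})$ which vanishes on every $T_i$ also vanishes on every link. It therefore vanishes on $X$ by Theorem \ref{thm:vanishing}. Since $H^1(X^{\tor})\to H^1(X)$ is injective, the class is zero. Hence $\prod_iT_i$ maps onto the Albanese variety. Each $T_i$ is the quotient of $V_0\otimes_\Q\R$ by a lattice in $V_0$, so it is isogenous to $(\C/\mathcal O_E)^{n-1}$.
\end{proof}

\subsection{Sharpness of the range}

If $n=2k+1$, then the lift to $V_0$ can be obstructed at a single prime. We use this obstruction to construct cusp forms.

\begin{prop}\label{prop:examples}
Let $n=2k+1$, and let $p$ be a prime which does not split in $E$. Choose $V$ so that $V_p$ is not a sum of hyperbolic planes.
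\begin{enumerate}
\item There is a cuspidal representation $\pi$ of $G(\A)$ with $\pi_\infty\cong A(k,0)$.
\item If $k=2$, then there is a cuspidal representation $\pi$ of $G(\A)$ such that $\pi_\infty\cong A(1,1)$ and $\pi_p$ is supercuspidal.
\end{enumerate}
\end{prop}

Such a space $V$ exists, because its determinant can be any negative rational number.

\begin{proof}
Since $m=2k+2$ is even, we may take $\chi_V=1$. Put $(a,b)=(k,0)$ in case (1) and $(a,b)=(1,1)$ in case (2). We first construct an anisotropic space $W$ of signature $(a,b)$ and an automorphic representation $\sigma$ of $H(\A)$ such that $\sigma_\infty\cong D(a,b)$ and $\sigma_p$ is trivial.

In case (1), let $W$ be any space of signature $(k,0)$. Then $D(k,0)=\det^{k+1}$. The compact group $\U(1)(\R)\times\U(1)(\Q_p)$ embeds into $\U(1)(\Q)\backslash\U(1)(\A)$. Hence the character $z^{k+1}\otimes1$ extends to an automorphic character $\nu$ of $\U(1)$. We take $\sigma=\nu\circ\det$.

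In case (2), choose $W$ of signature $(1,1)$ with $W_p$ anisotropic. Then $H(\Q_p)$ is compact. The representation $D(1,1)$ is a holomorphic discrete series of weight six, so it is integrable. Let $\Phi_\infty$ be the matrix coefficient of a lowest weight unit vector. For a compact open subgroup $J\subset H(\A_f^p)$, put $\Phi=\Phi_\infty\otimes\mathbf 1_{H(\Q_p)}\otimes\mathbf 1_J$. The Poincar\'e series
\[
 \sum_{\gamma\in H(\Q)}\Phi(\gamma h)
\]
converges absolutely. By dominated convergence, its value at $h=1$ tends to $1$ as $J$ shrinks. For small $J$ it is therefore nonzero, and we let $\sigma$ be an irreducible summand of the representation which it generates.

In both cases, $\theta_V(\sigma)\ne0$ by Proposition \ref{prop:nonvanishing}. The trivial representation $\sigma_p$ first occurs in the split tower in dimension zero. By the conservation relation, it first occurs in the nonsplit tower in dimension $2k+2$, that is, at $V_p$. Hence $\theta_{V_0}(\sigma)=0$, and $\theta_V(\sigma)$ consists of cusp forms by Theorem \ref{thm:tower}.

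Let $\pi$ be an irreducible summand of $\theta_V(\sigma)$. By Lemma \ref{lem:archimedean} (3), $\pi_\infty$ is the twist of $A(a,b)$ by an integral power of $\det$. After twisting $\pi$ by an automorphic character, we obtain $\pi_\infty\cong A(a,b)$. In case (2), $\sigma_p$ is supercuspidal because $H(\Q_p)$ is compact. Since $V_p$ is its first occurrence, $\pi_p$ is supercuspidal.
\end{proof}

\begin{thm}\label{thm:cohomology-sharp}
Let $k\ge1$ and $\max\{2,k\}\le n\le2k+1$. Then there is a congruence ball quotient over $E$ of dimension $n$ for which \eqref{eq:main-sequence} is not exact.
\end{thm}

\begin{proof}
By Proposition \ref{prop:examples} (1), some neat congruence ball quotient $Y$ of dimension $2k+1$ carries a nonzero holomorphic cuspidal $k$-form $\varphi$. Rational subspaces of signature $(n,1)$ are dense among all subspaces of this signature. Since $n\ge k$, one of them defines a subball on which $\varphi$ does not vanish identically. Let $X$ be the corresponding congruence quotient. The morphism $X\to Y$ is proper.

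The class of $\varphi$ lies in $H^k_!(Y)$, so its pullback lies in $H^k_!(X)$. The pulled-back form is nonzero, holomorphic and bounded. Hence it is a square-integrable primitive harmonic form. By Subsection \ref{subsec:harmonic}, its class does not lie in $\lambda H^{k-2}(X)$.
\end{proof}

\section{Picard groups of Baily--Borel compactifications}\label{sec:picard}

\subsection{Dimension at least six}

\begin{thm}\label{thm:picard}
Let $X$ be a congruence ball quotient of dimension $n\ge6$. Then $\Pic(X^{\bb})$ is finitely generated, and $\Pic(X^{\bb})_\Q=\Q[\mathcal L]$.
\end{thm}

\begin{proof}
Since $X^{\bb}$ is normal, the map $H^1(X^{\bb},\Q)\to H^1(X,\Q)$ is injective. Each cusp has a contractible neighbourhood in $X^{\bb}$, so the image lies in $H^1_!(X,\Q)$. This group vanishes by Theorem \ref{thm:vanishing}.

For a normal complex projective variety, $\Pic^0$ is an abelian variety \cite{Kle05}. By the exponential sequence, its period lattice is $H^1(X^{\bb},\Z)$. Hence $\Pic^0(X^{\bb})=0$. It follows that $\Pic(X^{\bb})$ is finitely generated and that every numerically trivial line bundle on $X^{\bb}$ is torsion.

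It remains to show that every line bundle $\mathcal M$ on $X^{\bb}$ is numerically proportional to $\mathcal L$. This can be checked on a finite cover, so we assume that $\Gamma$ is neat. By Theorem \ref{thm:vanishing} with $k=2$, we have
\[
 c_1(\mathcal M)|_X\in H^2_!(X,\Q)=\Q\lambda.
\]
Choose $c\in\Q$ such that the class $\mathcal N=\mathcal M-c\mathcal L$ has trivial Chern class on $X$, and let $\rho\colon X^{\tor}\to X^{\bb}$ be the contraction. The kernel of $H^2(X^{\tor},\Q)\to H^2(X,\Q)$ is spanned by the boundary divisors. Thus $\rho^*\mathcal N$ is numerically equivalent to a $\rho$-exceptional $\Q$-divisor $Z$. The divisor $Z$ has degree zero on every contracted curve. By the negativity lemma \cite[Lemma 3.39]{KM98}, we get $Z=0$. Hence $\mathcal N$ is numerically trivial.
\end{proof}

\begin{cor}\label{cor:local-global}
Let $n\ge6$. A Weil divisor on $X^{\bb}$ is $\Q$-Cartier at every cusp if and only if a positive multiple of it is the divisor of a meromorphic automorphic form. Every nonzero effective divisor which avoids the cusps is ample, and every nonconstant morphism from $X^{\bb}$ to a projective variety is finite.
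\end{cor}

\begin{proof}
The variety $X$ has quotient singularities, so every Weil divisor is $\Q$-Cartier away from the cusps. Meromorphic automorphic forms are the rational sections of powers of $\mathcal L$. The assertions now follow from Theorem \ref{thm:picard} and the ampleness of $\mathcal L$.
\end{proof}

\subsection{Dimension five}

Proposition \ref{prop:examples} (2) gives cusp forms of type $(1,1)$ in dimension five. To obtain line bundles from them, we need rational Hodge classes on the singular variety $X^{\bb}$.

\begin{thm}\label{thm:picard-sharp}
For every $E$, there is a five-dimensional congruence ball quotient $X$ over $E$ with $\dim\Pic(X^{\bb})_\Q\ge2$.
\end{thm}

\begin{proof}
Let $V$, $p$ and $\pi$ be as in Proposition \ref{prop:examples} (2). Choose a neat level $K=K_pK^p$ with $\pi_f^K\ne0$. The boundary of $S_K^{\bb}$ is finite, so
\[
 H^2(S_K^{\bb},\Q)\cong H^2_c(S_K,\Q)
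\]
as mixed Hodge structures. Hecke correspondences act on this space by morphisms of mixed Hodge structures.

\medskip\noindent\textbf{Step 1. A rational subspace.}
The group $G(\Q_p)$ has compact centre. Hence each of its smooth complex representations is the direct sum of a supercuspidal part and a part with no supercuspidal subquotient. Apply this to the limit of $H^2_c$ over all levels at $p$, and take $K_p$-invariants. The projector onto the supercuspidal part of $H^2_c(S_K)$ is given by a Hecke operator at $p$. It is defined over $\Q$, because $\operatorname{Aut}(\C)$ preserves supercuspidality. Its image is therefore a mixed Hodge substructure $M_{\mathrm{sc}}\subset H^2_c(S_K,\Q)$.

The kernel of $H^2_c(S_K)\to H^2(S_K)$ is a quotient of $H^1(\partial S_K)$. In the limit over levels, the latter space is parabolically induced from the stabilizer of an isotropic line. Thus it has no supercuspidal subquotient. The same is true of $\lambda H^0$, which is a sum of characters. By Proposition \ref{prop:interior}, $M_{\mathrm{sc}}\otimes\C$ maps isomorphically onto the supercuspidal part of $P^2_{\cusp}(S_K)$.

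Let $\mathbb T$ be the rational spherical Hecke algebra at the split primes outside a sufficiently large finite set. Let $\mathfrak m\subset\mathbb T$ be the annihilator of $\pi_f^K$, and let $M\subset M_{\mathrm{sc}}$ be the subspace annihilated by $\mathfrak m$. Then $M$ is a mixed Hodge substructure. It is nonzero because $\pi_p$ is supercuspidal.

\medskip\noindent\textbf{Step 2. The Hodge type of $M$.}
Let $\pi'$ be a cuspidal representation which contributes to $M\otimes\C$. Then $\pi'_\infty\cong A(a,b)$ with $a+b=2$. The eigenvalues of $\mathbb T$ on $\pi'$ are obtained from those on $\pi$ by some $\iota\in\operatorname{Aut}(\C)$. Let $\eta$ and $\eta'$ be the characters attached to $\pi$ and $\pi'$ by Proposition \ref{prop:structure}. Since $\pi_\infty\cong A(1,1)$, the character $\eta$ has finite order.

Let $\mathfrak q$ lie above a sufficiently large split prime $q$, and let $t_1,\dots,t_6$ be the Satake parameters of $\pi$ at $\mathfrak q$. The coefficients of $\prod_i(T-q^{5/2}t_i)$ are eigenvalues of elements of $\mathbb T$. Hence $\iota$ carries this polynomial to the corresponding polynomial for $\pi'$. One of the $t_i$ equals $\eta(\mathfrak q)q^{3/2}$. It follows that $\iota(\eta(\mathfrak q))q^{3/2}$ is a Satake parameter of $\pi'$.

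By Proposition \ref{prop:structure} (1), the only Satake parameter of $\pi'$ of absolute value $q^{3/2}$ is $\eta'(\mathfrak q)q^{3/2}$. Indeed, the two parameters which come from $\Pi'$ have absolute value at most $q^{1/2}$. Hence $\eta'$ and $\iota\circ\eta$ agree at almost all split primes. These primes have density one in $E$, so $\eta'=\iota\circ\eta$ has finite order. Proposition \ref{prop:structure} (2) now gives $a=b=1$.

Thus $M$ injects into $H^2(S_K,\Q)$, and its image has type $(1,1)$. Morphisms of mixed Hodge structures are strict, so $M$ itself is pure of type $(1,1)$.

\medskip\noindent\textbf{Step 3. Line bundles.}
The cusps of $S_K^{\bb}$ are cones over abelian varieties. They are log canonical, and hence Du Bois \cite{KK10}. Therefore the kernel of
\[
 H^2(S_K^{\bb},\C)\longrightarrow H^2(S_K^{\bb},\mathcal O)
\]
is $F^1H^2(S_K^{\bb},\C)$, which contains $M$. By the exponential sequence and GAGA, every element of $M$ is the Chern class of a $\Q$-line bundle on $S_K^{\bb}$.

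Take a nonzero element of $M$. Its restriction to some component $X$ of $S_K$ is a nonzero primitive class, so it is not a multiple of $\lambda$. The corresponding $\Q$-line bundle on $X^{\bb}$ is therefore linearly independent of $\mathcal L$.
\end{proof}

\end{document}
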